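# Holographic Renormalisation for Higher-Spin Theories on Quotients of (A)dS₃: All Tree-Level Correlators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute all tree-level $n$-point functions, at separated points, of the boundary currents of three-dimensional higher-spin gravity. The gauge algebra is any simple Lie algebra, and the background is any convex cocompact hyperbolic three-manifold. This includes thermal AdS, BTZ, handlebodies of every genus and multi-boundary wormholes. Each correlator is a sum over images of an explicit rational function. We prove that the sum converges absolutely and that it comes from the unique perturbative solution of the bulk Dirichlet problem. Continuation to de Sitter space gives the corresponding wavefunction coefficients. The simplest of these show that the consistency test on $\langle TWW\rangle$ proposed in arXiv:1209.4804 selects an imaginary central charge.

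## 1. Introduction

Higher-spin gravity in three dimensions is one of the few settings in which holographic correlators might be found completely. It is a Chern–Simons theory, it can be truncated to finitely many spins, and its asymptotic symmetries form a $\mathcal W$ algebra [2]. Lal and Sahoo [1] used holographic renormalisation to obtain $\langle TT\rangle$ and $\langle WW\rangle$ for the spin-3 theory on the plane, in both AdS₃ and dS₃. They left $\langle TWW\rangle$ open, and expected it to favour a real central charge in de Sitter space.

The planar problem has since become well understood. The bulk equations are the $\mathcal W$ Ward identities [3, 4], and the on-shell action is the induced action of $\mathcal W$ gravity [5]. All stress-tensor correlators were derived from the bulk in [6], and again by on-shell recursion in [7].

Less is known on other topologies. Stress-tensor correlators on the torus were computed holographically in [8], and thermal correlators of the spin-3 current were studied by CFT recursion in [9]. The closest work to ours is that of He, Li and Xie [10]. They treat pure gravity on handlebodies, and obtain correlators up to four points together with a recursion involving Green's functions and derivatives with respect to moduli. For vertex algebras there are formal recursions in the Schottky parametrisation [11].

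The difficulty is that on a surface of genus $g\ge2$ the Ward identities fix a spin-$s$ current only up to $(2s-1)(g-1)$ holomorphic differentials. For $s=2$ these can be traded for derivatives with respect to the complex structure. For $s\ge3$ that device is not available, and regularity in the bulk has to be imposed directly.

In this paper we solve this problem for every spin and multiplicity. Let $M=\mathbb H^3/\Gamma$ be convex cocompact, and let $z_1,\dots,z_n$, $n\ge2$, represent distinct points on any of its boundary components. We shall prove that the connected tree-level correlator of currents $J_{a_i}$ of spins $s_i$ is

$$
G^M_{a_1\dots a_n}(z_1,\dots,z_n)=\sum_{\gamma_2,\dots,\gamma_n\in\Gamma}\ \prod_{i=2}^n\gamma_i'(z_i)^{s_i}\;G_{a_1\dots a_n}(z_1,\gamma_2z_2,\dots,\gamma_nz_n),
\tag{1.1}
$$

where $G$ is the finite sum over trees (3.4). The series converges absolutely, with a power-law bound on the truncation error. We know of no earlier formula of this generality, even for pure gravity.

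Image sums are familiar for propagators and one-loop determinants [12], so (1.1) is a natural guess. The work lies in showing that it converges and solves the nonlinear bulk problem. In fact the image sums of the individual trees can diverge, and they do so on every quasi-Fuchsian wormhole. Convergence depends on a cancellation between trees, which we establish at all multiplicities. The planar seed $G$ is the classical limit of the known free-field realisation [13, 14], and we do not claim it as new. Our estimates adapt Hepp's sectors [15], and our uniqueness argument follows the spirit of the theory of Eichler integrals [16].

The paper is organised as follows. Section 2 sets up the boundary action and the Dirichlet problem. Section 3 solves it on the plane and proves the cancellation. Section 4 derives (1.1). Section 5 continues the result to de Sitter space, and Section 6 concludes.

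## 2. Boundary Action for Higher-Spin Theories on Quotients of AdS₃

We use the Chern–Simons formulation, whose linearisation is the Fronsdal theory of [1]. A local nonlinear redefinition of the sources changes only contact terms, which we discard throughout.

Let $\mathfrak g$ be a complex simple Lie algebra. Group elements will be matrices in the adjoint representation. We choose a principal $\mathfrak{sl}(2)$ and normalise the invariant form by

$$
[L_0,e]=e,\qquad [L_0,f]=-f,\qquad [e,f]=2L_0,\qquad \operatorname{tr}(ef)=1 .
$$

The *grade* is the eigenvalue of $\operatorname{ad}L_0$. Let $e_a$ be a basis of $\ker\operatorname{ad}e$, of grades $s_a-1$, with $e_1=e$. All the spins $s_a$ are at least 2. For $\mathfrak{sl}(N)$ they are $2,\dots,N$.

Let $\Gamma\subset PSL(2,\mathbb C)$ be discrete and torsion-free, with limit set $\Lambda$ and nonempty domain of discontinuity $\Omega$. *Convex cocompact* means that $\bar M=(\mathbb H^3\cup\Omega)/\Gamma$ is compact. Its boundary $\Sigma=\Omega/\Gamma$ may be disconnected. We use two standard facts [17]: $\Lambda$ has zero area, and the critical exponent satisfies $\delta<2$. In particular, if $z,\infty\in\Omega$ lie in different orbits, then

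$$
\sum_{\gamma\in\Gamma}|\gamma'(z)|^\sigma<\infty\qquad\text{for }\sigma>\delta .
\tag{2.1}
$$

The background boundary connection is $g_0^{-1}dg_0=f\,dz$, with $g_0=e^{zf}$. For $\gamma(z)=(\mathsf az+\mathsf b)/(\mathsf cz+\mathsf d)$ of unit determinant, multiplication of $2\times2$ matrices gives

$$
\hat\gamma\,g_0(z)=g_0(\gamma z)\,m_\gamma(z),\qquad
\hat\gamma=\begin{pmatrix}\mathsf d&\mathsf c\\ \mathsf b&\mathsf a\end{pmatrix},\qquad
m_\gamma=\begin{pmatrix}\mathsf cz+\mathsf d&\mathsf c\\0&(\mathsf cz+\mathsf d)^{-1}\end{pmatrix}.
\tag{2.2}
$$

These matrices act through the principal embedding, and $m_\gamma^{-1}e_am_\gamma=\gamma'^{\,s_a-1}e_a$. We write $(\gamma^*g)(z)=g(\gamma z)m_\gamma(z)$.

We work order by order in the sources. All fields are polynomials in parameters $t_1,\dots,t_n$ with $t_i^2=0$, and reduce to the background at $t=0$. The coefficient of $t_I=\prod_{i\in I}t_i$ carries the subscript $I$.

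The standard Dirichlet condition [3, 4] prescribes sources $\mu_a$ through

$$
g^{-1}dg=(f+u)\,dz+\lambda\,d\bar z,\qquad u=\sum_au_ae_a,\qquad \operatorname{tr}(e_a\lambda)=\mu_a .
\tag{2.3}
$$

Under $g\to\gamma^*g$, the $u_a$ transform as $s_a$-differentials and the $\mu_a$ have weight $(1-s_a,1)$. The connection extends flatly over $\bar M$ precisely when $g$ can be chosen single-valued on all of $\Omega$, with

$$
\gamma^*g=\rho(\gamma)\,g\qquad(\gamma\in\Gamma)
\tag{2.4}
$$

for constant group elements $\rho(\gamma)$.

To see this, lift a flat bulk connection to $h^{-1}dh$ on the simply connected space $\mathbb H^3\cup\Omega$. Then $h(\gamma p)=\rho(\gamma)h(p)\hat\gamma^{-1}$, and $g=hg_0$ obeys (2.4). Conversely, given (2.4), $gg_0^{-1}$ is a section over $\Sigma$ of a bundle over $\bar M$. The fibre consists of the group elements equal to 1 at $t=0$. It is contractible, so the section extends. By a *solution on $M$* we therefore mean a map $g$ obeying (2.3) and (2.4).

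Flatness of (2.3) reads $\bar\partial u=\partial\lambda+[f+u,\lambda]$. Given $u$ and $\mu$, there is a unique $\lambda=\lambda[u;\mu]$ for which the right side lies in $\ker\operatorname{ad}e$. Indeed, $\mu$ fixes the component of $\lambda$ in $\ker\operatorname{ad}f$. The rest follows grade by grade, because $\operatorname{ad}f:\operatorname{im}\operatorname{ad}e\to\operatorname{im}\operatorname{ad}f$ is invertible. Flatness thus becomes the Ward identity

$$
\bar\partial u_a=(D[u]\mu)_a=\sum_{b,m}\partial^m\big(P_{ab,m}[u]\,\mu_b\big).
\tag{2.5}
$$

Here $P_{ab,m}$ is a differential polynomial in $u$. By scale covariance it has weight $s_a+s_b-1-m$, where $\partial$ has weight 1 and $u_a$ has weight $s_a$. For $\mathfrak{sl}(2)$,

$$D[u]\mu=-\tfrac12\partial^3\mu+2u\,\partial\mu+\mu\,\partial u .$$

Let $\alpha$ be the deviation of the bulk connection from the background, and let $d_0$ be the background covariant derivative. With $d^2z=dx^1dx^2$, the action is

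$$
S=\frac{ik}{4\pi}\int_{\bar M}\operatorname{tr}\Big(\alpha\, d_0\alpha+\tfrac23\alpha^3\Big)-\frac{k}{2\pi}\int_\Sigma d^2z\,\operatorname{tr}(\alpha_z\alpha_{\bar z}),
\qquad k=\frac{\ell}{4G_N}=\frac c6 .
\tag{2.6}
$$

This is the action with the holomorphic boundary term of [4], measured relative to the background. The usual radial dependence is a conjugation, which drops out of the traces. No further source-dependent counterterm is therefore needed.

On shell the first term varies by $-\frac{k}{2\pi}\int\sum_a(u_a\delta\mu_a-\mu_a\delta u_a)$, so

$$
\delta S=\frac1\pi\int_\Sigma d^2z\sum_aJ_a\,\delta\mu_a,\qquad J_a=-k\,u_a .
\tag{2.7}
$$

In particular $J_1=T$. The antiholomorphic sector has its own independent copy of (2.6). Mixed connected correlators therefore vanish at separated points, and we treat one sector only.

To insert $J_{a_i}$ at $z_i$, choose a small disc around $z_i$ and a smooth radial function $\chi$ that vanishes near the centre and equals 1 near the rim. On the disc set

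$$
\mu=t_i\,\bar\partial\epsilon_i,\qquad (\epsilon_i)_a=-\delta_{aa_i}\,\frac{\chi}{z-z_i}.
$$

This is a radial bump of total integral $-\pi t_i$. We extend it to the images of the disc by $\Gamma$-covariance. By (2.5), $t_iu$ is holomorphic on the disc. The mean value property and (2.7) then give the connected correlator as

$$
G^M_{a_1\dots a_n}\equiv-S_{\{1,\dots,n\}}=-k\,u_{a_1,\{2,\dots,n\}}(z_1).
\tag{2.8}
$$

The connection of $g\,(1-t_i\lambda[u;\epsilon_i])$ has no $d\bar z$ component on the disc. Hence

$$
g=g_i\,\big(1+t_i\lambda[u;\epsilon_i]\big),
\tag{2.9}
$$

where $g_i$ is holomorphic on the disc and obeys (2.3) with $\mu=0$. Conversely, (2.9) defines a local solution for any such $g_i$ and any $\chi$. We may therefore set $\chi=1$ and speak of a *point source*. The principal part of $u_a$ at $z_i$ is then

$$
-t_i\sum_mP_{aa_i,m}[u](z_i)\;\partial^m\frac1{z-z_i}.
\tag{2.10}
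$$

A point source of strength $t_i\gamma'(z_i)^{s_i}$ at $\gamma z_i$ pulls back under $\gamma^*$ to one of strength $t_i$ at $z_i$. Here and below $s_i=s_{a_i}$.

## 3. Holographic Renormalisation in AdS₃ and $n$-point Correlators

We first take $\Gamma$ trivial, with point sources at $w_1,\dots,w_n\in\mathbb C$. A solution on the sphere has $u_a=O(x^{-2s_a})$ at infinity, so $u_a$ is the sum of its principal parts:

$$
u_a(x)=-\sum_it_i\sum_mP_{aa_i,m}[u](w_i)\;\partial_x^m\frac1{x-w_i}.
\tag{3.1}
$$

This determines $u_{a,I}$ uniquely, as a rational function, by induction on $|I|$.

We must check that (3.1) does define a solution. It has the local form (2.9), so the monodromy around each $w_i$ is trivial. The monodromy around infinity is then trivial too.

Pass to the coordinate $y=-1/x$, and suppose that $u_J$ is regular at $y=0$ for all $J\subsetneq I$. In this coordinate $u_{a,I}$ has a pole of order at most $2s_a-1$. The coefficient of $t_I$ in the monodromy is conjugate to

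$$\sum_a\oint u_{a,I}\;e^{y\operatorname{ad}f}e_a\,dy .$$

The vectors $(\operatorname{ad}f)^me_a$ with $0\le m\le2s_a-2$ form a basis of $\mathfrak g$. Trivial monodromy therefore removes the whole pole. Thus the solution exists, and

$$
u_a(x)=O(x^{-2s_a}).
\tag{3.2}
$$

We normalise it by $g(x_0)=g_0(x_0)$ at a base point $x_0$ distinct from the sources.

**The sum over trees.** Let $j(z)$ take values in the grade-zero subalgebra. A unique gauge transformation $V[j]$, generated by elements of positive grade, brings $\partial+f+j$ to the form $\partial+f+u[j]$. The differential polynomials $u_a[j]$ are the Miura map. If $u'$ is its linearisation and $u'^\dagger$ the formal adjoint, then [13]

$$
D[u[j]]=u'\circ\partial\circ u'^\dagger .
\tag{3.3}
$$

We recall the proof, since it fixes our normalisation. Put $\tilde\lambda=V\lambda[u;\mu]V^{-1}$ and $\nabla=\partial+\operatorname{ad}(f+u)$. A variation of $j$ gives $\delta u=V^{-1}\delta j\,V+\nabla\theta$, with $\theta$ of positive grade. Since $\nabla\lambda$ also has positive grade, $\int\operatorname{tr}(\lambda\,\delta u)=\int\operatorname{tr}(\tilde\lambda\,\delta j)$. So $u'^\dagger\mu$ is the grade-zero part $\tilde\lambda_0$.

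Comparing grades gives $\partial\tilde\lambda_{\le0}+[f+j,\tilde\lambda_{\le0}]=\partial\tilde\lambda_0$. For $\delta j=\partial\tilde\lambda_0$ we therefore have $\delta u=\nabla(\lambda+\theta')$, with $\theta'$ of positive grade. Uniqueness of $\lambda[u;\mu]$ forces $\theta'=0$, which proves (3.3).

It follows that $u[j]$ solves (2.5) whenever $\bar\partial j=\partial(u'^\dagger\mu)$. Let $j^\beta$ be orthonormal components and $j^\beta_{(m)}=\partial^mj^\beta$. For point sources, the decaying solution obeys

$$
j^\beta(x)=\sum_it_i\sum_m\frac{\partial u_{a_i}}{\partial j^\beta_{(m)}}(w_i)\;\partial_{w_i}^m\frac1{(x-w_i)^2}.
$$

The resulting $u[j]$ decays and has the principal parts (2.10), so it equals (3.1). Since $t_i^2=0$, iterating the last equation produces each labelled tree exactly once. By (2.8), with $z_{il}=z_i-z_l$,

$$
G_{a_1\dots a_n}=-\frac c6\sum_{\text{trees on }\{1,\dots,n\}}\ \prod_{\text{edges }(il)}\Delta_{il}\ \prod_{i=1}^nu_{a_i}[j_i]\,\Big|_{j=0},
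\tag{3.4}
$$

$$
\Delta_{il}=\sum_{\beta,m,m'}\Big(\partial_{z_i}^m\partial_{z_l}^{m'}\frac1{z_{il}^2}\Big)\frac{\partial}{\partial j^\beta_{i,(m)}}\frac{\partial}{\partial j^\beta_{l,(m')}} .
$$

**The spin-3 theory.** For $\mathfrak{sl}(3)$ take $f=E_{21}+E_{32}$, $e=2(E_{12}+E_{23})$ and $e_2=4iE_{13}$. The invariant form is one quarter of the matrix trace. With $j=\operatorname{diag}(q+2p,-2q,q-2p)$, expanding $(\partial+j_{11})(\partial+j_{22})(\partial+j_{33})$ gives

$$
u_1=p'+p^2+\tfrac34q^2,\qquad 4i\,u_2=q''+6pq'+2p'q+8p^2q-2q^3 .
$$

The $pp$ and $qq$ contractions are $\frac12z_{il}^{-2}$ and $\frac23z_{il}^{-2}$. Writing $W=J_2$, we find

$$\langle TT\rangle=\frac{c}{2z_{12}^4},\qquad \langle WW\rangle=\frac{5c}{6z_{12}^6},$$

which is the normalisation of [1]. The three trees on three vertices give

$$
\begin{aligned}
\langle T(z_1)W(z_2)W(z_3)\rangle
&=\frac c{96}\left[\frac{24}{z_{12}^4z_{13}^4}+\frac{96}{z_{12}^3z_{23}^5}-\frac{24}{z_{12}^4z_{23}^4}+\frac{96}{z_{13}^3z_{32}^5}-\frac{24}{z_{13}^4z_{23}^4}\right]\\
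&=\frac{5c}{2\,z_{12}^2z_{13}^2z_{23}^4}.
\end{aligned}
\tag{3.5}
$$

This is the value that [1] required for consistency in AdS.

Notice that the poles $z_{23}^{-5}$ have cancelled. Taken alone, either of them would contribute terms of size $|\gamma'|$ to (1.1) along $\gamma_2=\gamma_3=\gamma$. Their sum diverges for $\delta\ge1$ [17], and so for every quasi-Fuchsian group. We need the analogous cancellation for any number of colliding points.

**The collision estimate.** Fix a nonempty $I$. Let $\Phi(x;w)$ be either $u_{a,I}(x)$ or a matrix entry of $g_I(x)$. It is holomorphic when the $w_i$ are distinct and differ from $x$ and $x_0$.

Take $B\subset I$ with $|B|\ge2$, and put $w_i=w+\varepsilon\zeta_i$ for $i\in B$, with distinct $\zeta_i$. Keep $w$ and the other $w_l$ fixed, distinct, and different from $x,x_0$. We claim that

$$
\Phi=O\big(\varepsilon^{\,2-s(B)}\big),\qquad s(B)=\sum_{i\in B}s_i .
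\tag{3.6}
$$

Rescale $t_i\to\varepsilon^{s_i}t_i$ for $i\in B$, and call the rescaled coefficients $v_{a,J}$. We prove two statements together, by induction on $|J|$. Both hold locally uniformly away from the sources in $J$.

1. For fixed $x\neq w$, we have $v_{a,J}(x)=O(1)$. This improves to $O(\varepsilon^2)$ if $J$ meets $B$.
2. For $x=w+\varepsilon\zeta$, we have $v_{a,J}(x)=O(\varepsilon^{-s_a})$.

By Cauchy's estimate, derivatives obey the same bounds in the first case. In the second case each derivative costs one power of $\varepsilon$.

Consider the coefficient of $\partial_x^m(x-w_i)^{-1}$ in $v_{a,J}$. By (3.1) it is built from the $v_{b,J'}$ with $J'\subset J\setminus\{i\}$, evaluated at $w_i$.

- If $i\in B$, statement 2 and the weight of $P_{aa_i,m}$ bound it by a constant times $\varepsilon^{s_i}\varepsilon^{-(s_a+s_i-1-m)}=\varepsilon^{m+1-s_a}$.
- If $i\notin B$, statement 1 shows that it is $O(1)$. It is $O(\varepsilon^2)$ when $J$ meets $B$, since then some factor in each term has $J'$ meeting $B$.

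Summing the principal parts at $x=w+\varepsilon\zeta$ gives statement 2 for $J$.

For statement 1 we use the decay (3.2). It leaves no residue at infinity in the identity

$$
v_{a,J}(x)=\sum_{i\in J}\operatorname*{Res}_{y=w_i}\ v_{a,J}(y)\,\frac{(y-w)^{2s_a-1}}{(x-w)^{2s_a-1}(x-y)} .
\tag{3.7}
$$

For $i\in B$, the $m$-th $y$-derivative of the kernel at $w_i$ is $O(\varepsilon^{2s_a-1-m})$. The residue is therefore $O(\varepsilon^{s_a})$, and $s_a\ge2$. For $i\notin B$, the residue obeys the same bound as the coefficients. This proves statement 1, and with it (3.6) for $u_{a,I}$.

Finally, $g$ is a path-ordered exponential along a fixed path from $x_0$ to $x$ that avoids $w$ and the other $w_l$. After rescaling, $g_I$ is a finite sum of iterated integrals of products of the $v_{a,J}$, with the sets $J$ partitioning $I$. At least one of these sets meets $B$. This proves (3.6) for $g_I$.

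## 4. Correlators on Quotients of AdS₃

We now make (3.6) uniform, sum over images, and show that the result is the unique solution on $M$.

**A uniform bound.** Let $X,K\subset\mathbb C$ be compact, with $K$ disjoint from $X\cup\{x_0\}$. Take $x\in X$, distinct points $w_i\in K$, and numbers $0<r_i\le\min_{l\ne i}|w_{il}|$. For $|I|\geq 2$ we shall show that

$$
\prod_{i\in I}r_i^{\,s_i-2}\;|\Phi(x;w)|\le C\sum_{\text{trees on }I}\ \prod_{\text{edges }(il)}\frac1{|w_{il}|^2},
\tag{4.1}
$$

with $C$ independent of $x$, $w$ and $r$. For $|I|=1$, $\Phi$ is simply bounded.

Let $m_0=2\max_as_a$. By (3.6) for pairs, the function

$$Q=\Phi\prod_{i<l}w_{il}^{m_0}$$

extends holomorphically across the generic points of each diagonal. By Hartogs' theorem it extends across all the diagonals. By (3.6) for general $B$, it vanishes to order at least $m_0\binom{|B|}2+2-s(B)$ on the locus where the points of $B$ coincide.

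Given a configuration, list the pairs by increasing distance. Draw an edge whenever a pair joins two different components. This produces a minimal spanning tree. For each edge $b$, let $y_b$ be the difference of its endpoints, and let $B_b$ be the component formed when it is drawn. The sets $B_b$ are nested or disjoint, and $B_b$ contains $|B_b|-1$ edges. Define variables $\tau_b$ by

$$
y_b=\prod_{b':\,B_{b'}\supseteq B_b}\tau_{b'} .
$$

For the last edge $\tau_b=y_b$. Every other $\tau_b$ is the ratio of an edge to a later one, so $|\tau_b|\le1$.

Use $x$, one of the $w_i$, and the $\tau_b$ as variables. Every difference within $B_b$ is divisible by $\tau_b$. Hence $Q$ is divisible by $\tau_b$ to the order just found, for every $b$. The quotient is holomorphic, and so it is bounded on the compact set where $x\in X$, all $w_i\in K$, and $|\tau_b|\le1$ for all but the last edge.

If $i$ and $l$ first lie in the same component at step $b$, then $|w_{il}|\ge|y_b|$. Therefore $\prod_{i<l}|w_{il}|\ge\prod_b|\tau_b|^{\binom{|B_b|}2}$. There are only finitely many ordered trees, so

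$$
|\Phi|\le C\prod_b|\tau_b|^{\,2-s(B_b)}=C\prod_b|y_b|^{-2}\prod_{i\in I}|y_{b(i)}|^{-(s_i-2)} .
$$

Here $b(i)$ is the first edge drawn at $i$, and we used $2-s(B)=-2(|B|-1)-\sum_{i\in B}(s_i-2)$. Since $|y_{b(i)}|\ge r_i$, (4.1) follows.

**Convergence.** Choose the coordinate so that $\infty$ and $x_0$ lie in $\Omega$, off the orbits of the sources $z_i$. Let $X\subset\Omega\cap\mathbb C$ be compact and disjoint from those orbits. Take discs of radius $r_*$ around the $z_i$. For small $r_*$, all their images are disjoint and lie in a compact set $K\subset\mathbb C$ that avoids $X\cup\{x_0\}$.

By Koebe's theorem, the image of the $i$-th disc under $\gamma$ contains the disc with centre $\gamma z_i$ and radius $r_{i,\gamma}=\frac14r_*|\gamma'(z_i)|$. We call these the inner discs. Consider the series

$$
\sum_{(\gamma_i)\in\Gamma^I}\ \prod_{i\in I}\gamma_i'(z_i)^{s_i}\;\Phi\big(x;(\gamma_iz_i)_{i\in I}\big).
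\tag{4.2}
$$

By (4.1), each term is bounded by

$$C\prod_ir_{i,\gamma_i}^2\sum_{\text{trees}}\ \prod_{\text{edges }(il)}|\gamma_iz_i-\gamma_lz_l|^{-2}.$$

Root each tree at a vertex whose inner disc has the smallest radius, and call that radius $r$. Now sum over the images of a leaf $l$, holding its neighbour fixed at $w$.

A point $y$ of the inner disc around $\gamma z_l$ satisfies $|y-w|\le2|\gamma z_l-w|$. These discs are mutually disjoint. They are also disjoint from the inner disc around $w$, whose radius is at least $r$. Thus

$$
\sum_\gamma\frac{r_{l,\gamma}^2}{|\gamma z_l-w|^2}\le\frac4\pi\int_{r\le|y-w|\le\operatorname{diam}K}\frac{d^2y}{|y-w|^2}\le C\,(1+|\log r|).
$$

Removing leaves one at a time, we bound the sum of absolute values in (4.2) by

$$
C\sum_{i\in I}\sum_{\gamma\in\Gamma}r_{i,\gamma}^2\,\big(1+|\log r_{i,\gamma}|\big)^{|I|-1}.
\tag{4.3}
$$

This is finite by (2.1), because $\delta<2$. The same estimate shows that the terms with some $|\gamma_i'(z_i)|<r_0$ contribute $O(r_0^{\,2-\sigma})$, for any $\delta<\sigma<2$. The convergence is therefore absolute, and uniform on $X$.

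**Existence of the bulk solution.** For a finite set $F\subset\Gamma$, let $g^F$ be the normalised planar solution with sources of strength $t_i\gamma'(z_i)^{s_i}$ at the points $\gamma z_i$, $\gamma\in F$. Because $t_i^2=0$, no term contains two images of the same source. The coefficients $g^F_I$ and $u^F_{a,I}$ are therefore exactly the sums (4.2) restricted to $F^I$.

As $F$ exhausts $\Gamma$, $g^F$ converges locally uniformly to a limit $g$ on every component of $\Omega$, away from the sources. Convergence at $\infty$ follows from the maximum principle in the chart $-1/x$.

The limit obeys (2.3). Near each image of a source, $t_iu^F$ and the regular factor in (2.9) are holomorphic and converge on a surrounding circle. They therefore converge inside it, and $g$ has the correct point source there.

For $\gamma\in\Gamma$, the map $\gamma^*g^F$ is a planar solution with sources labelled by $\gamma^{-1}F$. By uniqueness of (3.1),

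$$\gamma^*g^F=\rho_F(\gamma)\,g^{\gamma^{-1}F}$$

for a constant $\rho_F(\gamma)$. Both $F$ and $\gamma^{-1}F$ exhaust $\Gamma$, so evaluation at $x_0$ shows that $\rho_F(\gamma)$ converges. The limit is (2.4), with the same $\rho(\gamma)$ on all components of $\Omega$. Restoring $\chi$ equivariantly in (2.9) gives a smooth solution on $M$.

**Uniqueness.** Suppose two smooth solutions with the same sources agree below some degree in $t$. At that degree they differ by a left factor $1+\eta$. We treat each coefficient of $\eta$ separately, as a map $\Omega\to\mathfrak g$.

Equation (2.4) gives

$$\eta(\gamma z)=\operatorname{Ad}_{\hat\gamma}\eta(z)+\omega_\gamma$$

for constants $\omega_\gamma$. Equation (2.3) gives

$$
g_0^{-1}\eta\,g_0=\lambda[0;E],\qquad E_a=\operatorname{tr}(\nu_a\eta),\qquad\bar\partial E_a=0,\qquad\nu_a=g_0e_ag_0^{-1}.
$$

By (2.2), $\operatorname{Ad}_{\hat\gamma}\nu_a(z)=\gamma'(z)^{1-s_a}\nu_a(\gamma z)$. Thus $\nu_a$ is a holomorphic $\mathfrak g$-valued $(1-s_a)$-differential on the whole sphere. We shall show that $\eta$ is one constant on all of $\Omega$.

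Extend $\eta$ smoothly to $\mathbb H^3\cup\Omega$ with the same transformation law. This is possible because it is a section of an affine bundle over $\bar M$. Then $\gamma^*d\eta=\operatorname{Ad}_{\hat\gamma}d\eta$. In the ball model define

$$E_a^r(\xi)=\operatorname{tr}\big(\nu_a(\xi)\,\eta(r\xi)\big),\qquad|\xi|=1,\quad 0<r<1 .$$

Choose a compact set $\mathcal F\subset\mathbb H^3\cup\Omega$ that meets every orbit, and choose $\gamma$ with $\gamma(r\xi)\in\mathcal F$. Since $d\eta$ is bounded on $\mathcal F$,

$$
|\bar\partial E_a^r(\xi)|\le C\,|\gamma'(r\xi)|\,|\gamma'(\xi)|^{1-s_a}.
\tag{4.4}
$$

Here $|\gamma'|$ is the Euclidean conformal factor in the ball. With $o=\gamma^{-1}(0)$ it equals

$$|\gamma'(r\xi)|=\frac{1-|o|^2}{|\xi-ro|^2}.$$

As $|\xi-o|\le|\xi-ro|+(1-r)\le2|\xi-ro|$, we have $|\gamma'(\xi)|\ge\frac14|\gamma'(r\xi)|$.

The same formula bounds the derivatives of all elements of $\Gamma$ uniformly on $\mathcal F$, because the orbit of $0$ accumulates only on $\Lambda$. Applied to $\gamma^{-1}$, this bounds $|\gamma'(r\xi)|$ from below. Since $s_a\ge2$, the right side of (4.4) is therefore bounded independently of $r$ and $\xi$.

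As $r\to1$, $\bar\partial E_a^r\to0$ pointwise on $\Omega$, and $\Lambda$ has zero area. So $\bar\partial E_a^r\to0$ in $L^4$ on the sphere. Inverting $\bar\partial$ by the Cauchy transform, we see that $E_a^r$ differs from a global holomorphic $(1-s_a)$-differential by a uniformly vanishing error.

Hence $E_a$ is a single polynomial of degree at most $2s_a-2$ on all of $\Omega$. Such collections of polynomials are exactly the $\operatorname{tr}(\nu_aY)$ with $Y\in\mathfrak g$ constant. Since $E$ determines $\eta$, we get $\eta=Y$. A constant left multiplication removes it, and induction on the degree shows that $u$ is unique.

Substituting the solution into (2.8) proves (1.1).

**Examples.** For the spin-3 theory on any $M$, (3.5) gives

$$
\langle T(z_1)W(z_2)W(z_3)\rangle_M=\frac{5c}2\sum_{\gamma,\tilde\gamma\in\Gamma}\frac{\gamma'(z_2)^3\,\tilde\gamma'(z_3)^3}{(z_1-\gamma z_2)^2(z_1-\tilde\gamma z_3)^2(\gamma z_2-\tilde\gamma z_3)^4}.
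\tag{4.5}
$$

For the stress tensor alone, the connected planar correlator is known to be a sum over the $(n-1)!$ cyclic orderings [18]. With $\gamma_1=1$ we therefore obtain

$$
\langle T(z_1)\cdots T(z_n)\rangle_M=\frac c2\sum_{\gamma_2,\dots,\gamma_n}\ \sum_{n\text{-cycles }\pi}\ \prod_{i=1}^n\frac{\gamma_i'(z_i)^2}{(\gamma_iz_i-\gamma_{\pi(i)}z_{\pi(i)})^2}.
\tag{4.6}
$$

On a handlebody this is a closed form for the holomorphic correlators treated recursively in [10]. It holds equally when the points lie on different boundaries of a wormhole.

As a check, let $\Gamma$ be generated by $z\to qz$. For $|q|<|z_2/z_1|<1$, the case $n=2$ becomes

$$
\frac c2\sum_{m\in\mathbb Z}\frac{q^{2m}}{(z_1-q^mz_2)^4}=\frac c{12\,z_1^2z_2^2}\sum_{|l|\ge2}\frac{l^3-l}{1-q^l}\Big(\frac{z_2}{z_1}\Big)^l .
$$

This agrees with the thermal trace over the Virasoro vacuum module, where $\langle L_lL_{-l}\rangle=\frac c{12}\frac{l^3-l}{1-q^l}+O(c^0)$.

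## 5. Analytic Continuation to dS₃–CFT₂

We define the de Sitter wavefunction by continuing $\ell\to\pm i\ell$ in the on-shell action, as in [1, 19, 20]. The sign distinguishes the wavefunction from its conjugate.

The Dirichlet problem (2.3), (2.4) does not contain $k$, and the action (2.6) is linear in $k$. The whole of Section 4 therefore carries over. For each filling $M$ of the boundary surface, the coefficients of $\log\Psi$ at separated points are given by (1.1) and (3.4) with

$$
c=\pm i\,c_{dS},\qquad c_{dS}=\frac{3\ell}{2G_N}.
\tag{5.1}
$$

The imaginary value is itself well known [19–21]. What we add is the full set of tree-level coefficients for arbitrary boundary topology. We can also carry out the test proposed in [1].

Rescale $T\to\kappa T$ and $W\to\kappa_WW$. By (3.5), the planar structure constants become

$$
C_{TT}=\tfrac12\kappa^2c,\qquad C_{WW}=\tfrac56\kappa_W^2c,\qquad C_{TWW}=\tfrac52\kappa\,\kappa_W^2c .
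$$

The combination

$$
\frac{18\,C_{TT}\,C_{WW}^2}{C_{TWW}^2}=c
\tag{5.2}
$$

does not depend on either normalisation. The real two-point functions of [1] require $\kappa^2=\kappa_W^2=\mp i$. Up to an irrelevant sign, it follows that

$$
C_{TWW}=\tfrac52\,(\mp i)^{1/2}\,c_{dS}.
\tag{5.3}
$$

This is the square root of $i$ that [1] identified as the signature of an imaginary central charge, and considered unlikely to appear.

The discrepancy has a simple origin. The de Sitter correlators of [1] are derivatives of $i\Psi$, so the $n$-point function acquires the same factor $i$ for every $n$. A rescaling of the stress tensor instead gives $\kappa^n$. The common factor makes the connected functions real, but it also changes $\langle1\rangle$ and spoils the factorisation of disconnected correlators. By (5.2), no rescaling of the operators makes the central charge real.

## 6. Conclusions and future directions

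We have obtained every tree-level current correlator of principal higher-spin gravity on every convex cocompact quotient of AdS₃, together with its de Sitter continuation. The answer is the absolutely convergent series (1.1). Two facts make the method of images exact. Colliding currents act on distant points only through fields of spin at least 2, and the critical exponent of the group is below 2.

Our results concern separated points and one saddle at a time, and they hold order by order in the sources. We have not addressed contact terms, resummation at finite higher-spin sources, or the sum over fillings.

The convergence and existence arguments used only $\delta<2$, so they also apply to geometrically finite manifolds with cusps. Uniqueness there would need boundary conditions at the cusps. Non-principal embeddings contain currents of spin below 2, for which our estimate fails, and they need a separate treatment. It would also be interesting to extend (1.1) to one loop, where graphs winding around closed geodesics should contribute.

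## References

[1] S. Lal and B. Sahoo, *Holographic Renormalisation for the Spin-3 Theory and the (A)dS₃/CFT₂ correspondence*, arXiv:1209.4804.

[2] M. Henneaux and S.-J. Rey, arXiv:1008.4579; A. Campoleoni, S. Fredenhagen, S. Pfenninger and S. Theisen, arXiv:1008.4744.

[3] M. Gutperle and P. Kraus, *Higher Spin Black Holes*, arXiv:1103.4304.

[4] J. de Boer and J. I. Jottar, *Boundary Conditions and Partition Functions in Higher Spin AdS₃/CFT₂*, arXiv:1407.3844.

[5] H. Ooguri, K. Schoutens, A. Sevrin and P. van Nieuwenhuizen, Commun. Math. Phys. 145 (1992) 515; R. Poojary and N. V. Suryanarayana, arXiv:1412.2510; W. Li and S. Theisen, arXiv:1504.07799.

[6] A. Bagchi, D. Grumiller and W. Merbis, *Stress tensor correlators in three-dimensional gravity*, arXiv:1507.05620.

[7] G. Mathys, G. L. Pimentel and F. Rost, *AdS₃ Recursion Relations, Double Copy and CFT₂ Ward Identities*, arXiv:2609.12046.

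[8] S. He, Y. Li, Y.-Z. Li and Y. Zhang, *Holographic torus correlators of stress tensor in AdS₃/CFT₂*, arXiv:2303.13280.

[9] M. R. Gaberdiel, T. Hartman and K. Jin, arXiv:1203.0015; S. K. Ashok et al., *Thermal Correlators and Currents of the $\mathcal W_3$ Algebra*, arXiv:2410.11748.

[10] S. He, Y.-Z. Li and Y. Xie, *Holographic stress tensor correlators on higher genus Riemann surfaces*, arXiv:2406.04042.

[11] M. P. Tuite and M. Welby, arXiv:1911.06596 and arXiv:2503.05553.

[12] E. Keski-Vakkuri, hep-th/9808037; S. Giombi, A. Maloney and X. Yin, arXiv:0804.1773.

[13] V. G. Drinfeld and V. V. Sokolov, J. Sov. Math. 30 (1985) 1975.

[14] V. A. Fateev and S. L. Lukyanov, Int. J. Mod. Phys. A3 (1988) 507.

[15] K. Hepp, Commun. Math. Phys. 2 (1966) 301.

[16] L. Bers, J. Analyse Math. 18 (1967) 23; I. Kra, *Automorphic Forms and Kleinian Groups*, Benjamin (1972).

[17] D. Sullivan, Publ. Math. IHÉS 50 (1979) 171 and Acta Math. 153 (1984) 259; P. Tukia, Acta Math. 152 (1984) 127.

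[18] D. Hurley and M. P. Tuite, *Virasoro Correlation Functions for Vertex Operator Algebras*, arXiv:1111.2170.

[19] J. Maldacena, astro-ph/0210603.

[20] P. Ouyang, *Toward Higher Spin dS3/CFT2*, arXiv:1111.0276.

[21] Y. Hikida, T. Nishioka, T. Takayanagi and Y. Taki, *CFT duals of three-dimensional de Sitter gravity*, arXiv:2203.02852.
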